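# Feed-Forward Loops of All Lengths Set the Threshold for Tipping Cascades on Complex Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In networks of coupled tipping elements, the transition of one element can spread to others. Simulations suggest that clustering and spatial organization promote such cascades. Here, we prove a quantitative criterion for the coupled cusp model in which this was observed. The decisive quantity is a weighted count $B$ of feed-forward loops of all lengths. On every regular network of degree $k$, directed or undirected, cascades set in when $B$ lies between two universal constants. For large $k$ these constants are $1/(12s)$ and $1/(3s)$, where $s=1/2+1/\sqrt3$, and both are optimal. The criterion identifies the asymptotically most and least vulnerable regular networks. It also shows that the clustering coefficient is not a valid indicator in general: a small-world network with clustering coefficient near $3/4$ can be as robust as a random network, while a triangle-free ring is more vulnerable. Spatial organization lowers the threshold in dimensions up to four, or up to three in the presence of wind. On lattices without wind, the threshold for tipping the whole network obeys the same laws.

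## I. Introduction

Ice sheets, lakes and forests can switch abruptly between stable states when a control parameter passes a fold [1,2]. If such tipping elements interact, one transition can drive others [3]. Krönke *et al.* [4] simulated networks of linearly coupled cusp elements in which a single seed is tipped. They observed that clustered and spatially organized networks cascade at weaker coupling than disordered ones. They attributed this mainly to feed-forward loops and proposed the average clustering coefficient as an indicator of vulnerability.

Wunderling *et al.* [5] then determined numerically the thresholds of single motifs and of bundles of feed-forward loops. They remarked that the link to clustering is more a correlation than a cause. Collective tipping has since been described by mean-field reductions [6,7], and ignition from one node by a shell approximation for locally tree-like networks [8]. We know of no proved two-sided estimate of the cascade threshold in terms of the loops of a network.

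The closest mathematical work concerns equations of the form $u=G(u^2)+h$, where $G$ is a Green function. Their solvability is governed by the pointwise test $G(h^2)\le Ch$ of Brezis and Cabré [9] and Kalton and Verbitsky [10]. Gu *et al.* [11] proved such a test on undirected graphs. They also showed that square summability of the Green function is necessary for a solution, and sufficient under further assumptions that include a 3G inequality. The sum of squares is known as the bubble diagram in the theory of self-avoiding walks [12]. The related critical dimension four appears in the local times of branching random walks [13].

Here, we show that the numerical value of this sum locates the cascade threshold, with optimal constants and without reciprocity or geometric assumptions (Theorem 1). We deduce the extreme thresholds among regular networks (Theorem 2), the small-world crossover (Theorem 3) and the dependence on dimension and wind (Theorem 4). For strongly heterogeneous networks, we adapt the pointwise test of Refs. [9–11] (Proposition 1). All results are analytical.

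## II. The Model

### A. System

We use the equations and parameters of Ref. [4],

$$\dot x_i=-4\left(x_i-\tfrac12\right)^3+\left(x_i-\tfrac12\right)+r_i+d\sum_j a_{ij}x_j .$$

Here $d>0$ is the coupling strength, $a_{ij}=1$ if there is a link from $j$ to $i$, and $a_{ij}=0$ otherwise. There are no self-links. The network is finite, or countable with bounded degrees. With $W=dA/2$, the system reads

$$\tfrac12\dot x_i=-p(x_i)+\tfrac12 r_i+(Wx)_i,\qquad p(x)=x(1-x)(1-2x). \tag{1}$$

It is cooperative, so ordered states remain ordered [14].

The lower branch of equilibria ends at the local maximum of $p$,

$$x_c=\frac{3-\sqrt3}{6}\approx0.211,\qquad y_c=p(x_c)=\frac1{6\sqrt3}\approx0.0962 .$$

An isolated element thus tips at $r_{\rm crit}=2y_c$ and lands at

$$s=\tfrac12+\tfrac1{\sqrt3}\approx1.077,\qquad p(s)=y_c .$$

For an input $0\le y\le y_c$, let $x=g(y)\in[0,x_c]$ solve $p(x)=y$. The nonlinear part of this response is $q(y)=g(y)-y=3x^2-2x^3$. Direct calculation gives

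$$\frac1y-\frac1x=\frac{3-2x}{(1-x)(1-2x)}\ge3,\qquad \kappa(y):=\frac{q(y)}{y^2}=\frac{3-2x}{(1-x)^2(1-2x)^2}. \tag{2}$$

The function $\kappa$ is increasing, and $\kappa(y)=3+O(y)$.

Products and inequalities of vectors are understood entrywise. The letters $c,C$ denote positive constants that depend at most on the lattice dimension. We write $\asymp$ for equality up to such factors.

### B. Network Models

(i) A network is *regular* if all in- and out-degrees equal $k$. For such networks we write

$$\lambda=dk/2,\qquad \varepsilon=1-\lambda .$$

On a finite regular network, the untipped state loses linear stability at $\varepsilon=0$.

(ii) An *expander* is here an undirected regular network whose second-largest adjacency eigenvalue is at most half its degree. Complete graphs are expanders. A random $k$-regular graph with fixed $k\ge16$ is one with probability tending to one, because its second eigenvalue is at most $2\sqrt{k-1}+o(1)$ [15].

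(iii) A *small-world ring* is a regular variant of the Watts–Strogatz model [16] on $N\ge k^2$ nodes. Each node is linked in both directions to its $k-m$ nearest neighbors. The other links, the shortcuts, form an $m$-regular expander that shares no link with the ring. We allow $0\le m\le k/2$ and put $\beta=m/k$. For fixed $k$, fixed $m\ge16$ and large $N$, random shortcuts qualify, since they avoid the ring with probability bounded away from zero [17].

(iv) A *lattice* has node set $\mathbb Z^D$ and a link from $j$ to $i$ whenever $i-j\in\Lambda$. Without wind, $\Lambda=\{-R,\dots,R\}^D\setminus\{0\}$. With wind, $\Lambda=\{1,\dots,R\}\times\{-R,\dots,R\}^{D-1}$. In both cases $k=|\Lambda|\asymp R^D$.

For rings and lattices we need the transform $\hat P(\theta)=k^{-1}\sum_{v\in\Lambda}e^{i\theta\cdot v}$ on $[-\pi,\pi]^D$. The mean of $e^{itv}$ over $n\ge2$ consecutive integers $v$ has modulus at most $1-c\min(1,n^2t^2)$ for $|t|\le\pi$. This bound and Taylor expansion, applied in each coordinate, give for large $R$

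$$\begin{aligned}
&|\hat P|\le1-c &&\text{if } R|\theta|_\infty>1,\\
&\operatorname{Re}\hat P\ge c,\quad 1-\operatorname{Re}\hat P\asymp R^2|\theta|^2 &&\text{if } R|\theta|_\infty\le1 .
\end{aligned} \tag{3}$$

Without wind, $\hat P$ is real. With wind, $|\operatorname{Im}\hat P|\asymp R|\theta_1|$ in the second region. By Parseval's identity, the mean of $|\hat P|^2$ is $1/k$.

### C. Cascade Procedure

We start just after the seed $o$ has tipped, so that $r_o=r_{\rm crit}$ and $x_o(0)=s$. All other nodes have $r_j=x_j(0)=0$. The initial velocity is nonnegative, and large constant states are supersolutions. Hence $x(t)$ increases to an equilibrium $x$, with inputs $y=Wx$.

For $j\ne o$ there are two cases. If $y_j\le y_c$, the node cannot pass $g(y_j)$ and ends there. If $y_j>y_c$, it ends above $s$ and has *tipped*. As in Ref. [5], the seed *triggers a cascade* if some other node tips.

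The final state increases with $d$. The critical coupling $d_c$ is the infimum of the couplings at which some seed triggers a cascade. For regular networks we put

$$\varepsilon_c=1-d_ck/2 ,$$

so a larger $\varepsilon_c$ means a more vulnerable network. We also use a *pinned* seed, held at $x_o\equiv s$. Its solution lies below the one just described and obeys the same two cases.

Let $\delta$ be the indicator vector of the seed and $H=\sum_{n\ge1}W^n$. The following lemma excludes cascades.

**Lemma 1.** *Put $\Phi f=s\delta+(1-\delta)\,q(Hf)$. If all iterates $f$ of $\Phi$, starting from $s\delta$, satisfy $Hf\le y_c$, then the seed triggers no cascade.*

*Proof.* The iterates increase to a fixed point $f$. Put $y=Hf$ and $X=y+f$, so that $WX=y$. For $j\neq o$ we have $X_j=g(y_j)$, so the velocity at $X$ vanishes there. At the seed, $X_o=s+y_o$. Since $p$ is convex above $s$ and $p'(s)=3/2$, we have $p(X_o)\ge y_c+y_o$. Thus $X$ is a supersolution above the initial state, and $x_j(t)\le X_j\le x_c$ for $j\ne o$. ∎

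In the other direction, the absence of a cascade constrains the walks that leave the seed.

**Lemma 2.** *Suppose that no node other than the seed, free or pinned, tips. Let $u\ge0$ be supported on finitely many nodes that can be reached from $o$ by walks of positive length, and let $u\le W(u+\delta)$. Put $z_i=u_i^2/y_i$, with $z_i=0$ where $u_i=0$. Then $z_j\ge3u_j^2$ for $j\ne o$, and for every $i$*

$$z_i\le\sum_{j\ne o}W_{ij}\,(z_j-3u_j^2)+W_{io}\frac{(1+u_o)^2}{x_o}. \tag{4}$$

*Proof.* Both $x$ and $y$ are positive on the support of $u$. The Cauchy–Schwarz inequality gives

$$u_i^2\le\Big(\sum_jW_{ij}(u_j+\delta_j)\Big)^2\le y_i\sum_jW_{ij}\frac{(u_j+\delta_j)^2}{x_j},$$

where terms with $u_j+\delta_j=0$ are omitted. For $j\neq o$, Eq. (2) gives $0\le u_j^2/x_j\le z_j-3u_j^2$. ∎

## III. Results and Discussion

### A. Cascades on Generic Network Topologies

Let $F_{ln}(o)$ be the number of ordered pairs of walks, of lengths $l$ and $n$, that start at $o$ and end at a common node. For example, $F_{12}(o)$ counts the feed-forward loops with source $o$. We define the *loop sum*

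$$B_o=\sum_{l,n\ge1}\left(\frac d2\right)^{l+n}F_{ln}(o)=\|H\delta\|_2^2,\qquad B=\sup_oB_o . \tag{5}$$

On a finite network with a linearly stable untipped state, $H\delta$ solves the linear system $(I-W)H\delta=W\delta$.

**Theorem 1.**

*(a) On any network, no seed triggers a cascade if $B\le1/160$.*

*For the remaining parts, let all in- and out-degrees be at most $k$, and let $d\le2/k$.*

*(b) The seed $o$, free or pinned, triggers a cascade if $B_o\ge4/5$.*

*(c) No seed triggers a cascade if*

$$B\le\frac{1-Ck^{-1/2}}{12s}.$$

*The seed $o$, free or pinned, triggers a cascade if*

$$B_o>\frac{(1+k^{-1/2})^2}{3s}.$$

*(d) Neither of the constants $1/(12s)$ and $1/(3s)$ can be improved, even as $k\to\infty$.*

*Proof.* Every column of $H$ has Euclidean norm at most $\sqrt B$. The triangle inequality therefore gives

$$\|Hf\|_2\le\sqrt B\,\|f\|_1 . \tag{6}$$

For (a), suppose that $\|f\|_1\le1.2$. Then $\|Hf\|_\infty\le\|Hf\|_2\le1.2/\sqrt{160}<y_c$, and

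$$\|\Phi f\|_1\le s+\kappa(y_c)\,y_c^2=s+x_c-y_c<1.2 .$$

So all iterates satisfy these bounds, and Lemma 1 applies.

Under the degree assumption, all row and column sums of $W$ are at most one. Moreover, every row has Euclidean norm at most $k^{-1/2}$.

For the first half of (c), we have $B<1$, and $H=W+WH$ gives $H_{ij}\le1/k+\sqrt{B/k}\le2k^{-1/2}$. Suppose that $\|f\|_1\le2s$. Then $Hf\le4sk^{-1/2}$, which is below $y_c$ for large $k$. By Eq. (6),

$$\|\Phi f\|_1\le s+\big(3+O(k^{-1/2})\big)\,4s^2B\le2s ,$$

provided $C$ is large enough. Lemma 1 applies again. Enlarging $C$ makes the statement vacuous for the remaining small $k$.

Now suppose that $o$ triggers no cascade. Apply Lemma 2 to $u=\sum_{n=1}^TW^n\delta$ and sum Eq. (4) over $i$. Since the column sums are at most one, the terms $z_j$ with $j\ne o$ cancel, leaving

$$z_o+3\sum_{j\ne o}u_j^2\le\frac{(1+u_o)^2}{x_o}.$$

The seed has input $y_o\le x_c$, so $z_o\ge(3+\sqrt3)u_o^2$. Hence

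$$3\|u\|_2^2\le\frac{(1+u_o)^2}{x_o}-\sqrt3\,u_o^2 . \tag{7}$$

Since $x_o\ge1$, the right side is at most $(3+\sqrt3)/2$. Letting $T\to\infty$ gives $B_o\le(3+\sqrt3)/6<4/5$, which proves (b).

It also follows that $u_o\le(Wu)_o\le k^{-1/2}\|u\|_2\le k^{-1/2}$. Inserting this and $x_o\ge s$ into Eq. (7) proves the second half of (c).

Part (d) follows from Theorems 2 and 4(b) below, whose proofs use only (a)–(c). ∎

In Ref. [4], $r_o$ is raised in steps of $0.01$ until the first element tips. Parts (a) and (b) also hold for that procedure, with exact equilibration between steps. For (a), replace $s$ by $1.081$, which exceeds the upper equilibrium at $r_{\rm crit}+0.01$. The proof of (b) uses only $x_o\ge1$.

On a finite regular network, $B$ increases continuously from $0$ to $\infty$ as $d$ goes from $0$ to $2/k$. The condition $d\le 2/k$ is then no restriction, and we always have

$$1/160\le B(d_c)\le4/5 .$$

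The theorem supports the proposed role of feed-forward loops, but it also limits what short motifs can explain. For $d\le2/k$, each term of Eq. (5) is at most $\|W^l\delta\|_1\|W^n\delta\|_\infty\le1/k$. On an undirected regular network, the local clustering coefficient $\mathcal C_o$ is just one such count, since $F_{12}(o)=k(k-1)\mathcal C_o$. At large degree, every fixed finite set of terms is therefore negligible at the threshold.

Next, we determine the range of possible thresholds.

**Theorem 2.** *Every regular network with $N$ nodes satisfies*

$$\big(1-Ck^{-1/2}\big)\sqrt{\frac{12s}{N}}\;\le\;\varepsilon_c\;\le\;\big(1+Ck^{-1/2}\big)\sqrt{\frac{12s}{k}} . \tag{8}$$

*Up to a factor $1+O(k^{-1/2})$, expanders attain the lower bound and disjoint unions of complete graphs attain the upper bound. For expanders, $B(d_c)=1/(12s)+O(k^{-1/2})$.*

*Proof.* We may assume that $k$ is large. The operator norm of $W$ is at most $\lambda$, and $\|W\delta\|_2\le k^{-1/2}$. Thus $B\le1/(k\varepsilon^2)$, and Theorem 1(c) gives the upper bound.

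For the lower bound, suppose that $o$ triggers no cascade at some $\lambda\in[1/2,1)$. Put $e=\varepsilon/\lambda\le 1$, $\tau=k^{-1/2}$ and $Y=\sum_{j\ne o}y_j$. Since $\sum_iy_i=\lambda\sum_ix_i$,

$$e\,(Y+y_o)=x_o-y_o+\sum_{j\ne o}q(y_j).$$

The last sum is at least $3Y^2/N$, because $q(y_j)\ge3y_j^2$. It is also at least $2ky_o^2$, because $q(y_j)\ge2x_j^2$ and $ky_o^2\le\sum_{j\ne o}x_j^2$. Combining these two bounds with weights $1-\tau$ and $\tau$ gives

$$\frac{e^2N}{12(1-\tau)}\ge eY-\frac{3(1-\tau)Y^2}{N}\ge s-(1+e)y_o+2\sqrt k\,y_o^2\ge s-\frac\tau2 .$$

A cascade therefore occurs whenever $e^2N<12(1-\tau)(s-\tau/2)$. In this range $e=O(\tau)$, because $N>k$. Hence $\varepsilon=e\,(1-O(\tau))$, and the lower bound follows.

On an expander, $(I-W)^{-1}$ has norm at most $2$ on vectors of sum zero. Separating the constant mode gives

$$\frac{\lambda^2}{N\varepsilon^2}\le B_o\le\frac{\lambda^2}{N\varepsilon^2}+\frac4k .$$

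Theorem 1(c) now shows that the lower bound in Eq. (8) is attained, and the value of $B(d_c)$ follows. Finally, a disjoint union of complete graphs has the threshold of one component, which is an expander with $k+1$ nodes. ∎

Thus no regular network of large degree is more robust, to leading order, than a random one. The theorem also bounds the relative effect of topology on $d_c$ by $O(k^{-1/2})$. This agrees with the observation in Ref. [4] that topology matters less in dense networks.

We now turn to the transition from order to disorder.

**Theorem 3.** *For large $k$, the following holds.*

*(a) A small-world ring with $m\le ck^{1/3}$ has $\varepsilon_c\asymp k^{-2/3}$, uniformly in $N$.*

*(b) If $m/k^{1/3}\to\infty$, a small-world ring has $\varepsilon_c=(1+o(1))\sqrt{12s/N}$.*

*(c) Let $k$ and $N\ge k^2$ be even. The ring with links at the odd distances $1,3,\dots,k-1$ has no triangles, and $\varepsilon_c\ge ck^{-2/3}$.*

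*Proof.* Let $0<\varepsilon\le1/2$ and $\mu=\varepsilon+\beta$. We show that

$$\frac{c}{k\mu^{3/2}}\le B_o\le\frac1{N\varepsilon^2}+\frac{C}{k\mu^{3/2}} . \tag{9}$$

Write $W=\lambda[(1-\beta)P+\beta Q]$, where $P$ and $Q$ are the adjacency matrices of the ring and the shortcuts, normalized to unit row sums. If $m=0$, terms with $Q$ are absent. The eigenvalues of $P$ are $\hat P(\theta)$ with $\theta\in2\pi\mathbb Z/N$.

Deleting the shortcuts can only decrease $B_o$. With $\lambda'=\lambda(1-\beta)$, this gives

$$B_o\ge\frac1N\sum_\theta\Big(\frac{\lambda'\hat P}{1-\lambda'\hat P}\Big)^2 .$$

Here $\lambda'\ge1/4$, $1-\lambda'\le\mu$ and $1-\hat P\le k^2\theta^2/2$. Each mode with $|\theta|\le\sqrt\mu/k$ therefore contributes at least $c/\mu^2$ to the sum. These modes make up a fraction of at least $\sqrt\mu/(2\pi k)$, which proves the lower bound.

For the upper bound, the constant mode contributes at most $1/(N\varepsilon^2)$. On vectors of sum zero, the expander property gives, as quadratic forms,

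$$I-W\ge\tfrac14L,\qquad L=(\mu+1)I-P\ge\mu I .$$

Let $v$ be the projection of $W\delta$ onto these vectors. Inversion reverses the order of positive matrices, so

$$\|(I-W)^{-1}v\|_2^2\le\frac4\mu\langle v,(I-W)^{-1}v\rangle\le\frac{16}\mu\langle v,L^{-1}v\rangle .$$

Splitting $v$ into its ring and shortcut parts, and using $\|Q\delta\|_2^2=1/m$, we obtain

$$\langle v,L^{-1}v\rangle\le\frac2N\sum_{\theta\ne0}\frac{\hat P^2}{\mu+1-\hat P}+\frac{2\beta^2}{m\mu}
\le\frac Ck+C\int_0^\infty\frac{d\theta}{\mu+k^2\theta^2}\le\frac C{k\sqrt\mu}.$$

The middle step uses Eq. (3), Parseval's identity and $\beta^2/(m\mu)\le1/k$. This proves Eq. (9).

For (a), take $\varepsilon$ to be a small or a large multiple of $k^{-2/3}$, and apply Theorem 1(b) or 1(a), respectively. For (b), the last term of Eq. (9) is at most $C(k^{1/3}/m)^{3/2}\to0$. Theorem 1(c) then matches the lower bound of Theorem 2. The ring in (c) is bipartite and also satisfies $1-\hat P\le k^2\theta^2/2$. So the lower bound of Eq. (9) holds for it with $\mu=\varepsilon$, and Theorem 1(b) applies. ∎

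The ring without shortcuts has clustering coefficient $3/4+O(1/k)$. Adding $m$ shortcuts per node changes the number of links among the neighbors of a node by $O(mk)$. For $m\approx\sqrt k$, the clustering coefficient therefore still tends to $3/4$, yet the network is asymptotically as robust as any regular network can be. The ring in (c) has the same degree and size, no clustering, and a lower threshold. The clustering coefficient ranks these two networks in the wrong order.

On networks with hubs, $d_c$ may exceed $2/k$ for the maximal degree $k$, and Theorem 1(b) is then unavailable. The pointwise test of Refs. [9–11] covers this case. Let $W^\circ$ be $W$ with the links into the seed removed, and put

$$H^\circ=\sum_{n\ge1}(W^\circ)^n,\qquad h=H^\circ\delta,\qquad K_o=\max_{i:\,h_i>0}\frac{h_i^2+(H^\circ h^2)_i}{h_i}.$$

We set $K_o=0$ if $h=0$.

**Proposition 1.** *Consider any finite network, with arbitrary nonnegative link weights, for which $W$ has spectral radius below one. The seed $o$ triggers a cascade if $K_o>1/(3s)$, and triggers none if $K_o\le1/50$.*

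*Proof.* If there is no cascade, Lemma 2 with $u=h$ gives $(I-W^\circ)z\le W^\circ(\delta/s-3h^2)$. Since $(I-W^\circ)^{-1}$ is nonnegative, $z\le h/s-3H^\circ h^2$. Together with $z\ge3h^2$, this gives $K_o\le1/(3s)$.

Conversely, let $K_o\le1/50$ and put $y=H^\circ(2\delta+46h^2)$. Then $y\le3h\le0.06$. As $p(0.09)>0.06$, Eq. (2) gives $\kappa(0.06)<5.1$, so $q(y)\le46h^2$.

Set $X_o=2$ and $X_j=g(y_j)\le4h_j$ for $j\ne o$. At these nodes $(WX)_j\le y_j=p(X_j)$. The number $(Wh)_o$ is the total weight of the walks that end at their first return to $o$. It is below one, because the sum of its powers equals $\sum_{n\ge 0}(W^n)_{oo}<\infty$. Hence $y_c+(WX)_o<y_c+4<p(2)$. So $X$ is a supersolution above the initial state, and no other node tips. ∎

### B. Cascades on Spatial Network Topologies

The moisture-recycling network studied in Ref. [4] is spatially embedded, and its links follow the prevailing wind. Lattices let us separate these two features. Define the effective dimension by $D'=D$ without wind and $D'=D+1$ with wind.

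**Theorem 4.** *Fix $D$ and let $R$ be large.*

*(a) The threshold satisfies*

$$\varepsilon_c\asymp k^{-2/(4-D')}\quad(D'\le3),\qquad \ln(1/\varepsilon_c)\asymp k\quad(D'=4),\qquad \varepsilon_c=0\quad(D'\ge5).$$

*(b) For $D=4$ without wind, as $R\to\infty$,*

$$B(d_c)\to\frac1{3s},\qquad \ln\frac1{\varepsilon_c}=(1+o(1))\frac{\pi^2k}{108\,s}.$$

*(c) Without wind, the same estimates hold for the threshold at which every node tips. With wind, they hold for the threshold at which infinitely many nodes tip.*

*Proof of (a).* For $0<\varepsilon\le1/2$, Parseval's identity gives

$$B=\int\Big|\frac{\lambda\hat P}{1-\lambda\hat P}\Big|^2\frac{d\theta}{(2\pi)^D}. \tag{10}$$

By Eq. (3), the region $R|\theta|_\infty>1$ contributes $O(1/k)$. In the remaining region put $\xi=R\theta$. The integrand is then $\asymp(\varepsilon+|\xi|^2)^{-2}$ without wind, and $\asymp(\varepsilon+|\xi_1|+|\xi|^2)^{-2}$ with wind. Integrating over $|\xi|_\infty\le1$ yields

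$$kB\asymp\begin{cases}\varepsilon^{-(4-D')/2},&D'\le3,\\ \ln(1/\varepsilon),&D'=4,\\ 1,&D'\ge5.\end{cases}$$

For $D'\le4$, the claim follows from Theorem 1(a) and (b). For $D'\ge5$, the bound extends to $\varepsilon=0$ by monotone convergence, so there is no cascade for $\lambda\le1$.

It remains to show that even a pinned seed triggers a cascade when $\lambda>1$. By monotonicity we may take $\lambda\le5$. If no other node tipped, we would have $x_j\ge y_j$ for $j\ne o$, and $x_o=s\ge\lambda x_c\ge y_o$. Then $x\ge Wx$, and so $x\ge W^n\delta$ for all $n$. But $W^n\delta$ has total mass $\lambda^n$ on at most $(2nR+1)^D$ nodes, which contradicts $x\le s$ for large $n$. ∎

*Proof of (b).* Theorem 1(c) gives $\limsup B(d_c)\le1/(3s)$. For the converse, fix a value $B<1/(3s)$ and choose $d$ to realize it. We show that there is no cascade for large $k$. The idea is to split the walks by length, so that only the shorter walks amplify the source seen by the longer ones.

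Choose $s'>s$ with $3s'B<1$, and put $M(t)=s'/(1-3s't)$. This function satisfies $M(t)=s'+3\int_0^tM^2$. For an integer $J$, let $\Delta=B/J$ and $M_j=M(j\Delta)$. By convergence of Riemann sums, we can fix $J$ so large that

$$s+3\Delta\sum_{l=1}^jM_l^2\le M_j-\eta\quad(1\le j\le J),\qquad \eta=\frac{s'-s}2 . \tag{11}$$

In the rest of this argument, error terms may depend on $B$, $s'$ and $J$.

Fourier inversion, Eq. (3) and Parseval's identity bound every entry of $W^n$ by $C/(kn^2)$. Put $S_T=\sum_{n=1}^TW^n\delta$. Then

$$\|S_T\|_2^2-\|S_{T-1}\|_2^2\le2\|S_T\|_1\|W^T\delta\|_\infty=O(1/k).$$

We can therefore choose $0=T_0<T_1<\dots<T_J=\infty$ with $\|S_{T_j}\|_2^2=j\Delta+O(1/k)$. Let $H_j$ be the sum of $W^n$ over $T_{j-1}<n\le T_j$. All cross terms are nonnegative, so $\|H_j\delta\|_2^2\le\Delta+O(1/k)$. By translation invariance,

$$\|H_jf\|_2\le\big(\sqrt\Delta+O(1/k)\big)\|f\|_1 . \tag{12}$$

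We claim that $\Phi$ preserves the set of $f\ge0$ with

$$\|f\|_1\le M_J,\qquad\|H_jf\|_2\le\sqrt\Delta\,M_j\quad(1\le j\le J). \tag{13}$$

This set contains $s\delta$. For $f$ in the set, $\|Hf\|_\infty=O(1/k)$, so $q(Hf)\le\kappa\,(Hf)^2$ with $\kappa=3+O(1/k)$.

Write $Hf=v_j+w_j$ with $v_j=\sum_{l\le j}H_lf$, so that $w_J=0$. For $j<J$,

$$\|v_j\|_1\le M_JT_j,\qquad\|w_j\|_\infty\le\frac{CM_J}{kT_j},$$

and hence $\langle v_j,w_j\rangle=O(1/k)$. This also bounds all inner products between different blocks $H_lf$. Therefore

$$\|v_j\|_2^2\le\Delta\sum_{l\le j}M_l^2+O(1/k).$$

Now split

$$\Phi f\le\big[s\delta+\kappa v_j^2+2\kappa v_jw_j\big]+\kappa w_j^2 .$$

By Eq. (11), the bracket has $\ell^1$ norm at most $M_j-\eta+O(1/k)$. For $j=J$, this gives the first condition in Eq. (13). For $j<J$, the operator norm of $H_j$ is at most $T_j$, so

$$\|H_j(w_j^2)\|_2\le T_j\|w_j\|_\infty\|w_j\|_2=O(1/k),$$

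where Eq. (6) bounds $\|w_j\|_2$. Equation (12) now yields, for every $j$ and large $k$,

$$\|H_j\Phi f\|_2\le\sqrt\Delta\,(M_j-\eta)+O(1/k)\le\sqrt\Delta\,M_j .$$

This proves the claim, and Lemma 1 excludes a cascade. Thus $B(d_c)\to1/(3s)$.

To find $\varepsilon_c$, we return to Eq. (10). For small $\rho>0$ and $|\xi|\le\rho$,

$$1-\hat P=\big(1+O(\rho^2+1/R)\big)|\xi|^2/6 .$$

The region $|\xi|>\rho$ contributes $O_\rho(1/k)$, and $k\sim16R^4$. Hence, as $R\to\infty$ and $\varepsilon\to0$,

$$B\sim\frac{2\pi^2}{(2\pi R)^4}\int_0^1\frac{t^3\,dt}{(\varepsilon+t^2/6)^2}\sim\frac{36}{\pi^2k}\ln\frac1\varepsilon .$$

Equating this with $1/(3s)$ completes the proof. ∎

*Proof of (c).* Every condition for a cascade used above also holds for a pinned seed. It therefore suffices to show that a cascade from a pinned seed implies the stated large cascade. By comparison, if $x_j\ge s$ in the final state, then that state lies above the solution with a seed pinned at $j$.

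With wind, every tipped node thus causes a node strictly further downwind to tip, and the cascade is infinite.

Without wind, pin the seed at the origin. Let $t_*$ be the first time at which $\sup_{j\ne o}x_j(t)=s$. It is finite because a cascade occurs. For $n\ge0$, let $\sigma$ be the reflection $i_1\mapsto2n+1-i_1$, and put $w_i=x_i-x_{\sigma i}$ on the half-space $i_1\le n$. For $i\ne o$,

$$\tfrac12\dot w_i=b_i(t)\,w_i+\sum_{j:\,j_1\le n}(W_{ij}-W_{i,\sigma j})\,w_j ,$$

with bounded coefficients $b_i$. For $j\ne i$ we have $W_{ij}\ge W_{i,\sigma j}$, so this linear system is cooperative. Moreover, $w(0)\ge0$, and $w_o\ge0$ up to time $t_*$. Hence $w\ge0$ up to $t_*$.

By symmetry, $x(t_*)$ is thus nonincreasing in each $|i_l|$. Its supremum off the seed is therefore attained at the $2D$ nearest neighbors, which all equal $s$. So in the final state, the nearest neighbors of any node with $x_j\ge s$ also reach $s$. By induction, every node tips. ∎

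For a planar network, the threshold lies below $2/k$ by a relative amount of order $k^{-1}$ without wind and $k^{-2}$ with wind. For expanders, this shift vanishes as $N\to\infty$. Lattices with wind contain no feedback loop of any length, so feed-forward structure alone suffices to lower the threshold.

## IV. Conclusion

We have turned the observation that clustering and spatial organization promote tipping cascades into a two-sided criterion. On regular networks, cascades begin when the loop sum $B$ reaches order one. At large degree, its critical value is confined to a window of width a factor of four. Expanders attain one end of this window and four-dimensional lattices the other, so no criterion based on $B$ alone can be sharper in that limit.

Triangles supply only a vanishing part of $B$ at large degree. What matters is how often long chains of influence meet again. Low-dimensional geometry makes such meetings frequent, while wind and a small fraction of shortcuts make them rare.

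The criterion does not give an exact threshold for every network. The optimal constants require large degree. At mean degree near five, where most simulations of Ref. [4] were run, Theorem 1 and Proposition 1 apply with wider windows. Our results do not contradict the correlation with clustering found there, but they show that it is not a general law. Negative couplings and elements with unequal parameters are not covered.
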